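\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\newcommand{\Vol}{\mathrm{Vol}_{\C}}

\title{A cobordism proof of Yoon's formula\\ for the complex volume of a Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoon \cite{Y} expressed the complex volume of a $\PSL$-representation of a Dehn-filled manifold as a sum of dilogarithms over an ideal triangulation of the unfilled manifold. We give a short proof. The summand is a $3$-cocycle, and the cones on the filling solid tori make the ideal triangulation homologous to a triangulation of the filled manifold. We use neither Neumann's Dehn filling theorem nor its conditions on normal paths, and we obtain the formula modulo $\pi^2$ rather than $\pi^2/2$.
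\end{abstract}

\section{Introduction}

Let $M$ be a compact oriented $3$-manifold and let $\rho:\pi_1(M)\to\PSL$ be \emph{boundary parabolic}, meaning that peripheral elements have trace $\pm2$. This is no restriction when $M$ is closed. The volume and the Chern--Simons invariant of $\rho$ combine into its \emph{complex volume}
\[
\Vol(\rho)=\mathrm{Vol}(\rho)+i\,\mathrm{CS}(\rho)\in\C/i\pi^2\Z ;
\]
see \cite{GTZ,Z}. When $M$ is a Dehn filling of $N$, the main theorem of \cite{Y} computes this number from an ideal triangulation of $N$. We derive that theorem from the two results recalled below, neither of which involves Dehn filling.

\subsection{Neumann's five-term relation}

We write $\log$ for the principal branch. A \emph{flattening} of $z\in\C\setminus\{0,1\}$ is a triple of \emph{log-parameters}
\[
\alpha^0=\log z+p\pi i,\qquad \alpha^1=-\log(1-z)+q\pi i,\qquad \alpha^2=-\alpha^0-\alpha^1
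\]
with $p,q\in\Z$. Neumann \cite{N} assigns to it the number
\begin{equation}\label{eq:R}
R=\mathrm{Li}_2(z)+\frac12\log z\,\log(1-z)+\frac{\pi i}{2}\bigl(p\log(1-z)+q\log z\bigr)-\frac{\pi^2}{6}
\end{equation}
in $\C/\pi^2\Z$. (On the constant term, see Remark~\ref{rmk:const}.)

Given pairwise independent vectors $u_0,\dots,u_n\in\C^2$, a family of \emph{log-determinants} is a family of numbers $\ell_{jk}=\ell_{kj}$, $j\ne k$, with $e^{\ell_{jk}}=\pm d_{jk}$, where $d_{jk}=\det(u_j,u_k)$. For $n=3$, the Pl\"ucker relation
\begin{equation}\label{eq:pl}
d_{02}d_{13}=d_{01}d_{23}+d_{03}d_{12}
\end{equation}
shows that
\begin{equation}\label{eq:flat}
\alpha^0=\ell_{03}+\ell_{12}-\ell_{02}-\ell_{13},\qquad
\alpha^1=\ell_{02}+\ell_{13}-\ell_{01}-\ell_{23}
\end{equation}
define a flattening of the cross-ratio $z=d_{03}d_{12}/(d_{02}d_{13})$, as in \cite{DZ,Z}. We denote the resulting value of \eqref{eq:R} by $R(\ell)$.

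\begin{thm}[\cite{N}]\label{thm:five}
Let $\ell$ be a family of log-determinants of five vectors, and let $\partial_j\ell$ be the family obtained by omitting the index $j$. Then $\sum_{j=0}^4(-1)^jR(\partial_j\ell)=0$ in $\C/\pi^2\Z$.
\end{thm}

Neumann attaches $\alpha^0,\alpha^1,\alpha^2$ to the edges $01,12,02$ and to their opposite edges. He proves the relation whenever the three signed log-parameters at each edge $jk$ of the $4$-simplex add up to zero \cite[Proposition 2.5, Lemma 3.4]{N}. For \eqref{eq:flat} this holds because they are the cyclic differences of the three numbers $\ell_{jm}-\ell_{km}$, $m\neq j,k$.

\subsection{Zickert's formula}

All our complexes are finite $\Delta$-complexes, so the vertices of each simplex are ordered compatibly with its faces. An oriented $3$-dimensional triangulation $X$ has the fundamental cycle $[X]=\sum\epsilon_\Delta\Delta$, where $\epsilon_\Delta=\pm1$ compares the ordering of $\Delta$ with the orientation. Let $\widehat M$ be the space obtained by collapsing each component of $\partial M$ to a point, and put $V=(\C^2\setminus\{0\})/\pm1$.

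\begin{thm}[{\cite{Z}; \cite[Theorem 1.8]{GTZ} for $n=2$}]\label{thm:Z}
Let $X$ be a triangulation of $\widehat M$, possibly with vertices in the interior of $M$, and let $E$ be the flat $V$-bundle over $M$ with holonomy $\rho$. Suppose that a parallel section of $E$ is given on the link of every vertex, and that in each tetrahedron $\Delta$ the four resulting vectors $u_0,\dots,u_3$ are pairwise independent. Put $\ell^\Delta_{jk}=\frac12\log\bigl(\det(u_j,u_k)^2\bigr)$. Then
\[
i\Vol(\rho)\equiv\sum_\Delta\epsilon_\Delta R(\ell^\Delta)\pmod{\pi^2\Z}.
\]
\end{thm}

In \cite{Z} this sum serves as the definition of the complex volume of a boundary parabolic representation.

\subsection{Overview}

Yoon corrects the flattenings \eqref{eq:flat} by a logarithm $a$ of the boundary eigenvalues. He then computes the sums of log-parameters around edges and along peripheral normal paths, and leaves the passage from $N$ to $M$ to Neumann's Dehn filling theorem \cite[Theorem 14.7]{N}. The parity hypothesis of that theorem is bypassed with \cite[Lemma 11.3]{N}. This gives the formula modulo $\pi^2/2$ in general, and modulo $\pi^2$ for link exteriors in $S^3$.

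Our proof replaces these steps by one observation. At a filled cusp, $\widehat N$ contains the cone on a torus, while $\widehat M$ contains a solid torus $S$. Together they bound the cone on $S$, and Yoon's hypothesis says exactly that $a$ extends over $S$. The formula therefore follows by adding up five-term relations. Section~\ref{sec:2} recalls the objects in the statement, and Section~\ref{sec:3} proves it (Theorem~\ref{thm:main}). We take only definitions from \cite{Y}.

The ingredients have precedents. Comparing flattened triangulations through five-term relations is Neumann's method \cite{N}, and generic vectors are used in \cite{DZ,GTZ,Z}. The vectors $\psi$ below are Yoon's decorations. Logarithms of peripheral eigenvalues occur as boundary data in the work of March\'e \cite{M}, who derives Neumann's formulas for trivializable bundles from explicit connections. They also occur in the work of McPhail-Snyder \cite{MS}, who builds on Neumann's formula to obtain gluing and surgery formulas for $\SL$-representations. The representation of $\pi_1(M)$ considered here need not lift to $\SL$.

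\section{Deformed Ptolemy varieties}\label{sec:2}

For a complex $Y$, let $\overline Y$ be the result of truncating all its simplices. The cut faces at a vertex $v$ form the \emph{link} of $v$. Edges of $\overline Y$ that lie in links are \emph{short}, and the others are \emph{long}. Within a simplex, $x_{jk}$ denotes the point where the edge $jk$ is cut near the vertex $j$. We write $e_{jk}$ for the long edge from $x_{jk}$ to $x_{kj}$, and $s^j_{km}$ for the short edge from $x_{jk}$ to $x_{jm}$. In a flat bundle, vectors at the two ends of an edge are always compared by parallel transport along that edge.

Let $N$ be a compact connected oriented $3$-manifold whose boundary is a non-empty union of tori. Let $\T$ be an ideal triangulation of $N$, ordered as in \cite[Section 3.1]{Y}. We view $\T$ as a triangulation of $\widehat N$, so that $\overline\T=N$ and the link of a vertex $v$ is a boundary torus $\Sigma_v$. Fix a cocycle $\sigma\in Z^1(\partial N;\C^\times)$. Within a single tetrahedron it is a coboundary, say $\sigma(s^j_{km})=t_{jm}/t_{jk}$.

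\begin{defn}[\cite{Y}]
The \emph{deformed Ptolemy variety} $P_\sigma(\T)$ consists of the $\C^\times$-valued functions $c$ on oriented long edges such that $c(-e)=-c(e)$ and, in each tetrahedron, the numbers $d_{jk}=c(e_{jk})/(t_{jk}t_{kj})$ satisfy \eqref{eq:pl}.
\end{defn}

Eliminating the $t_{jk}$ gives the equation in $c$ and $\sigma$ displayed in \cite{Y}.

\begin{prop}\label{prop:psi}
A point $c\in P_\sigma(\T)$ gives a flat $\C^2$-bundle over $N$ with structure group $\SL$, and a non-zero vector $\psi(x)$ over each vertex $x$ of $\overline\T$, such that for every edge $e$ from $x$ to $y$,
\[
\psi(y)=\sigma(e)\psi(x)\ \text{ if $e$ is short},\qquad
\det(\psi(x),\psi(y))=c(e)\ \text{ if $e$ is long}.
\]
\end{prop}

\begin{proof}
In each tetrahedron, \eqref{eq:pl} provides vectors $u_j$ with $\det(u_j,u_k)=d_{jk}$. Put $\psi(x_{jk})=t_{jk}u_j$. The values of $c$ and $\sigma$ on a hexagonal face determine its six vectors up to a unique element of $\SL$. Use these elements to glue the trivial bundles over the truncated tetrahedra. The monodromy around a long edge from $x$ to $y$ fixes the basis $\psi(x),\psi(y)$, so it is trivial.
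\end{proof}

Let $\rho_c:\pi_1(N)\to\SL$ be the holonomy of this bundle. It is the representation so denoted in \cite{Y}. Indeed, along long and short edges the frames $\bigl(\psi(x_{jk}),\,\psi(x_{kj})/c(e_{jk})\bigr)$ change by
\[
\begin{pmatrix}0&-c(e)^{-1}\\ c(e)&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\sigma(e)&*\\0&\sigma(e)^{-1}\end{pmatrix}
\]
respectively, and these matrices form Yoon's natural cocycle.

\section{The complex volume of a Dehn filling}\label{sec:3}

\subsection{Flattenings}

The data that enter Yoon's formula make sense in every dimension.

\begin{defn}
Let $Y$ be a complex and $E$ a flat $V$-bundle over $\overline Y$ with structure group $\PSL$. A \emph{labelling} $(\psi,a,\lambda)$ consists of an element $\psi(x)\in E_x$ for each vertex $x$ of $\overline Y$, a $\C$-valued $1$-cocycle $a$ on the links, and a number $\lambda(e)$ for each unoriented long edge, such that
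\begin{itemize}
\item[(i)] $\psi(y)=e^{a(s)}\psi(x)$ for each short edge $s$ from $x$ to $y$;
\item[(ii)] $\det(\psi(x),\psi(y))=\pm e^{\lambda(e)}$ for each long edge $e$ from $x$ to $y$.
\end{itemize}
\end{defn}

Within one simplex of a labelled complex we can write $a(s^j_{km})=f_{jm}-f_{jk}$. Put
\begin{equation}\label{eq:ell}
\ell_{jk}=\lambda(e_{jk})-f_{jk}-f_{kj}.
\end{equation}

\begin{prop}\label{prop:cocycle}
The rule $\omega(\Delta)=R(\ell)$ defines a cocycle $\omega\in Z^3(Y;\C/\pi^2\Z)$, independent of the choices of $f$.
\end{prop}

\begin{proof}
Trivialize $E$ over a truncated simplex. By (i), $u_j=e^{-f_{jk}}\psi(x_{jk})$ does not depend on $k$. By (ii), $\ell$ is a family of log-determinants of the $u_j$. Another choice of $f$ changes $\ell_{jk}$ by a term of the form $h_j+h_k$, which cancels in \eqref{eq:flat}. Thus $\omega$ is well defined. On a $4$-simplex, one choice of $f$ serves for all five faces, so $\delta\omega=0$ by Theorem~\ref{thm:five}.
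\end{proof}

Now let $c\in P_\sigma(\T)$, and let $a\in Z^1(\partial N;\C)$ satisfy $e^a=\pm\sigma$ on each short edge. Proposition~\ref{prop:psi} gives a labelling of $\T$, with $\lambda(e_{jk})=\log c(e_{jk})$ for $j<k$. Define
\[
\Psi(c,a)=\omega([\T]).
\]
This is Yoon's dilogarithm sum. Substituting \eqref{eq:ell} into \eqref{eq:flat} gives
\begin{align*}
\alpha^0&=\lambda(e_{03})+\lambda(e_{12})-\lambda(e_{02})-\lambda(e_{13})
+a(s^0_{32})+a(s^1_{23})+a(s^2_{10})+a(s^3_{01}),\\
\alpha^1&=\lambda(e_{02})+\lambda(e_{13})-\lambda(e_{01})-\lambda(e_{23})
+a(s^0_{21})+a(s^1_{30})+a(s^2_{03})+a(s^3_{12}),
\end{align*}
which are the flattenings of \cite[Section 3.2]{Y}. The edges $l_1,\dots,l_6$ used there are our $03,13,01,12,02,23$, with the vertices $2$ and $3$ exchanged if $\epsilon_\Delta=-1$.

\subsection{Main theorem}

Let $M$ be obtained from $N$ by attaching solid tori $S_v$ to some of the tori $\Sigma_v$. We call these $v$ \emph{filled}, and let $\gamma_v\in H_1(\Sigma_v)$ be the meridian of $S_v$.

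\begin{thm}[{cf.\ \cite[Theorem 3.4]{Y}}]\label{thm:main}
Let $c\in P_\sigma(\T)$, and assume that $\rho_c$ descends to a boundary parabolic representation $\rho:\pi_1(M)\to\PSL$. Let $a\in Z^1(\partial N;\C)$ be any cocycle with $e^a=\pm\sigma$ whose cohomology class $b$ satisfies
\begin{equation}\label{eq:b}
b(\gamma_v)=0\ \text{ for filled } v,\qquad b|_{\Sigma_v}=0\ \text{ for unfilled } v.
\end{equation}
Then
\[
i\Vol(\rho)\equiv\Psi(c,a)\pmod{\pi^2\Z}.
\]
\end{thm}

\begin{proof}
We build a $4$-dimensional complex $W$ containing $\T$. The vertices of $\T$ will be called \emph{old}, and all others \emph{new}.

Start with $\widehat N\times[0,1]$, and collapse $v\times[0,1]$ to a point for each old $v$. Triangulate this as the usual prism between $\T$ and its barycentric subdivision $\T'$ (compare \cite[proof of Proposition 2.21]{H}). That is, for the simplices $\tau$ of $\T$ of dimension $1,2,3$ in turn, cone $\tau\times0\cup\partial\tau\times[0,1]$ to the barycenter of $\tau\times1$. The link of an old vertex $v$ in the prism is $\Sigma_v\times[0,1]$. Writing $\Sigma'_v=\Sigma_v\times1$, the top $\T'$ is the union of the cones $v*\Sigma'_v$, glued along their bases.

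For each filled $v$, extend $\Sigma'_v$ to a regular PL cell decomposition of $S_v$. Triangulate the cells not in $\Sigma'_v$, in order of dimension, by coning each to a new interior vertex. Attach the cone $v*S_v$ to the prism along $v*\Sigma'_v$. The result is $W$. By construction,
\begin{equation}\label{eq:edge}
\text{each edge of $W$ not in $\T$ joins a new vertex to a different vertex.}
\end{equation}
Number the new vertices. In each simplex, list first the old vertices, which span a simplex of $\T$ and keep its ordering, and then the new ones by number.

Let $X\subset W$ be obtained from $\T'$ by replacing $v*\Sigma'_v$ with $S_v$ for each filled $v$. This replacement is the Dehn filling, so $X$ triangulates $\widehat M$. The prism shows that $[\T]$ is homologous to $[\T']$, and the cones $v*S_v$ show that $[\T']$ is homologous to $[X]$. Hence
\begin{equation}\label{eq:hom}
[\T]=[X]\quad\text{in } H_3(W).
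\end{equation}
With the old vertices removed, $W$ deformation retracts onto the interior of $M$: push the prism to its top, and then each punctured cone $v*S_v$ to its base. So $\rho$ defines a flat $V$-bundle $E$ on $W$ minus the old vertices. Over $\overline\T$ it has holonomy $\pm\rho_c$, and we identify it there with the bundle that carries the labelling of $\T$.

\medskip\noindent\emph{Claim.} The labelling of $\T$ extends to $W$, with $a=0$ on the short edges of $X$ and $\lambda(e)=\frac12\log\bigl(\det(\psi(x),\psi(y))^2\bigr)$ on each long edge $e$ of $X$ with ends $x,y$.

\begin{proof}[Proof of Claim]
Let $L$ be the link in $W$ of an old vertex $v$. If $v$ is filled, then $L=(\Sigma_v\times[0,1])\cup S_v$ is a solid torus with meridian $\gamma_v$. Since $b(\gamma_v)=0$, the class of $a$ extends over $L$, and hence so does the cocycle $a$. If $v$ is unfilled, then $L=\Sigma_v\times[0,1]$ and $a=\delta g$ on $\Sigma_v$. Extending $g$ by zero extends $a$ to a cocycle on $L$ that vanishes on $\Sigma'_v$.

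In either case, multiply the parallel transport along each edge $s$ of $L$ by $e^{a(s)}$. As $a$ is a cocycle, this is again a flat structure on $E|_L$, and (i) says that $\psi$ is parallel for it. Since $\pi_1(\Sigma_v)\to\pi_1(L)$ is onto, the parallel section $\psi$ extends from $\Sigma_v$ to $L$.

Next take the new vertices $w$ one at a time. Choose an element of $E_w$, transport it to the link of $w$ to define $\psi$, and put $a=0$ there. Each edge from $w$ to a vertex already treated has zero determinant for only one line of choices, so we can make all these determinants non-zero. By \eqref{eq:edge} this accounts for every edge outside $\T$, including all edges of $X$. Define $\lambda$ on these edges by the stated formula.
\end{proof}

Let $\omega$ be the cocycle on $W$ given by Proposition~\ref{prop:cocycle}. On the links in $X$ the section $\psi$ is parallel, and we may take $f=0$ in \eqref{eq:ell}. So $\omega([X])$ is the sum in Theorem~\ref{thm:Z}, and \eqref{eq:hom} gives
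\[
\Psi(c,a)=\omega([\T])=\omega([X])=i\Vol(\rho)\quad\text{in }\C/\pi^2\Z.\qedhere
\]
\end{proof}

\begin{rmk}
Yoon starts from a class $b$ that satisfies \eqref{eq:b} and has $e^{b}=\pm\sigma$ on loops, and writes $\Psi(c,b)$ for $\Psi(c,a)$. A suitable representative $a$ always exists. If $a_0$ is any representative of $b$, then $\sigma e^{-a_0}=\pm e^{\delta g}$ for some $0$-cochain $g$, and we take $a=a_0+\delta g$. Theorem~\ref{thm:main} applies to every such $a$, so independence of the representative needs no separate proof. Reducing modulo $\frac12\pi^2\Z$ gives \cite[Theorem 3.4]{Y}.
\end{rmk}

\begin{rmk}\label{rmk:const}
The function $R$ in \cite{Y} is quoted from Neumann, but its constant term is printed as $-\pi^2/2$. We read this as a misprint for Neumann's $-\pi^2/6$, which the five-term relation requires. The two constants give sums that differ by $\frac{\pi^2}{3}\sum\epsilon_\Delta$. This vanishes for the figure-eight knot example in \cite{Y}, so the values computed there are unaffected.
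\end{rmk}

\end{document}
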